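\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\SCL}{\operatorname{SCL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ps}{\mathbf p^{\#}}

\title[Propagation of singularities in optimal transport]{A short proof of the propagation of singularities in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
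\keywords{optimal transport, semiconcave function, cut locus, propagation of singularities, continuity equation}
\subjclass[2020]{35D40, 35F21, 49Q22, 37J51}

\begin{document}

\begin{abstract}
We give a short proof of the main results of Cannarsa, Cheng, Shi and Wei on the singularities of potential energy functionals. They concern the propagation of singularities from the cut locus of a weak KAM solution, and the continuity equation driven by the minimal-energy supergradient of a semiconcave function. The main step is a single application of the tangent-plane inequality for the Hamiltonian at a frozen covector. It gives at once the existence of the underlying characteristics, their stability, and their right derivative at every time. The conclusions hold for every maximizer at every positive time, and for every solution of the continuity equation.
\end{abstract}

\maketitle

\section{Introduction}

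A solution of a convex Hamilton-Jacobi equation loses differentiability where minimizing trajectories meet, and the resulting singularities tend to persist. Albano and Cannarsa \cite{AC} followed them along generalized characteristics, which Yu \cite{Yu} and Cannarsa and Yu \cite{CY} later obtained by mollification. Khanin and Sobolevski \cite{KS} constructed curves whose forward velocity is determined by the supergradient of least energy; see also the appendix of \cite{CC21}. A global theory of these curves, based on an energy dissipation inequality, is due to Cannarsa, Cheng, Hong and Wang \cite{CCHW} and is surveyed in \cite{CH}. A different mechanism of propagation, through the maximizers of the positive Lax-Oleinik operator, was found in \cite{CC17,CCF}.

The link between weak KAM theory and optimal transport goes back to Bernard and Buffoni \cite{BB}. Cannarsa, Cheng, Shi and Wei \cite{CCSW} used it to carry both mechanisms over to probability measures. The purpose of this paper is to prove their main results by elementary means.

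Let $M$ be $\R^m$ or a closed connected Riemannian manifold. Let $H$ be a Tonelli Hamiltonian on $T^*M$, with Lagrangian $L$ and fundamental solution $A_t(x,y)$, and let $u$ be a weak KAM solution of
\begin{equation}\label{eq:HJ}\tag{HJ}
H(x,Du(x))=c[0],\qquad x\in M.
\end{equation}
A function $\phi$ on $M$ induces the \emph{potential energy functional} $\phi(\mu):=\int\phi\,d\mu$, written $\phi(\cdot)$. The \emph{dynamical cost} is
\[
C^t(\mu,\nu):=\inf_{\sigma\in\Gamma(\mu,\nu)}\int_{M\times M}A_t(x,y)\,d\sigma .
\]
The singular set $\mathscr S(u(\cdot))$ and the cut locus $\mathscr C(u(\cdot))$ of the functional $u(\cdot)$ are defined in Section~\ref{sec:functionals}. For a semiconcave function $\phi$ on $\T^m$ put
\[
\ps(x):=\mathop{\arg\min}_{p\in D^+\phi(x)}H(x,p),\qquad V(x):=H_p(x,\ps(x)),
\]
and consider the continuity equation
\begin{equation}\label{eq:CE}\tag{CE}
\frac{d}{dt}\mu+\operatorname{div}(V\mu)=0,\qquad \mu(0)=\mu_0 .
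\end{equation}
A \emph{solution} is a narrowly continuous curve $\mu:[0,T]\to\mathscr P(\T^m)$ such that
\begin{equation}\label{eq:weak}
f(\mu(t))=f(\mu_0)+\int_0^t\!\int_{\T^m}\langle Df,V\rangle\,d\mu(s)\,ds,\qquad f\in C^\infty(\T^m),\ t\in[0,T].
\end{equation}

\begin{The}\label{thm:main}
\hfill
\begin{enumerate}
\item Let $u$ be a weak KAM solution on $M$, $\mu\in\mathscr P_c(M)$ and $t>0$. The functional $\nu\mapsto u(\nu)-C^t(\mu,\nu)$ attains its maximum on $\mathscr P(M)$. Every maximizer $\nu$ has compact support, and
\begin{equation}\label{eq:mass}
\nu(\Sing(u))\geqslant\mu(\{\tau_u<t\}),
\end{equation}
where $\tau_u$ is the cut time function. If $\mu\in\mathscr C(u(\cdot))$, then every maximizer belongs to $\mathscr S(u(\cdot))$.
\item Let $\phi\in\SCL(\T^m)$, $T>0$ and $\mu_0\in\mathscr P(\T^m)$. Then \eqref{eq:CE} has a solution, and every solution is Lipschitz for $W_p$, $p\geqslant1$. If $\phi=u$ is a weak KAM solution, then along every solution
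\begin{itemize}
\item $t\mapsto[\mu(t)](\overline{\Sing(u)})$ is nondecreasing, so it stays positive if it starts positive;
\item $\mu_0\in\mathscr C(u(\cdot))$ implies $\mu(t)\in\mathscr C(u(\cdot))$ for all $t\in[0,T]$.
\end{itemize}
\item For every solution of \eqref{eq:CE} and every $f\in C^\infty(\T^m)$, the function $t\mapsto f(\mu(t))$ is Lipschitz and
\begin{equation}\label{eq:right}
\frac{d^+}{dt}f(\mu(t))=\int_{\T^m}\langle Df,V\rangle\,d\mu(t)\qquad\text{for all }t\in[0,T).
\end{equation}
\end{enumerate}
\end{The}

This contains the three main results of \cite{CCSW}. There, (1) is formulated for the small times at which the maximizer is unique, and (2) and (3) are proved for one constructed solution. By (2), a solution can be continued beyond $T$, and then \eqref{eq:right} also holds at $t=T$.

The proof in \cite{CCSW} runs a minimizing movement scheme in the space of measures. It relies on Lasry-Lions regularization, Arnaud's theorem, the short-time convexity of $A_t$ and the lower semicontinuity of the action. It also imports from \cite{CCHW} the limit of $DT_t^+\phi$ as $t\to0^+$, the right differentiability of characteristics and the propagation of cut points, and from \cite{Albano} the propagation of $\overline{\Sing(u)}$. The shortest earlier route to (2) and (3) that we know is the one in \cite{CCHW}, which already treats \eqref{eq:CE} and the mass of $\overline{\Sing(u)}$. It characterizes the curves by an energy identity, proves a stability theorem, deduces existence by mollification, and then obtains right derivatives in a separate theorem. We use none of these results. The simplifications are the following.

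\begin{itemize}
\item \emph{One inequality for existence, stability and right derivatives.} If $\psi$ is smooth and $\dot\gamma=H_p(\gamma,D\psi(\gamma))$, convexity gives, for each fixed covector $q$,
\[
\frac{d}{ds}\big[\psi(\gamma)-\langle q,\gamma\rangle\big]\geqslant H(\gamma,D\psi(\gamma))-H(\gamma,q).
\]
The left side is an exact derivative, so its integral passes to uniform limits. The limiting inequality says that every cluster point of the forward difference quotients at $x$ is a subgradient of $H(x,\cdot)$ at $\ps(x)$, and there is only one such subgradient. This is Lemma~\ref{lem:key}. It involves no Lagrangian, no energy identity and no weak limit of velocities.
\item \emph{One comparison for both invariant sets.} A two-sided Gronwall estimate gives the invariance of the cut locus when read backward in time, and that of $\overline{\Sing(u)}$ when read forward.
\item \emph{Translations detect singular measures.} They replace the description of the Wasserstein superdifferential used in \cite{CCSW}.
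\end{itemize}

Several ingredients are borrowed, and are reproved here in the form we need. Mollification comes from \cite{Yu,CY}. Difference quotients are examined in \cite{CCHW} as well, and the Borel selection of characteristics is taken from that paper. Freezing a test covector is in the spirit of Minty's monotonicity argument. Lemma~\ref{lem:max} is the argument of \cite{CC17,CCF}. Estimate \eqref{eq:onepoint} is of the type behind Fathi's proof of the Lipschitz graph theorem \cite{Fathi}, and such a $C^{1,1}$ estimate is the key to the propagation of cut points in \cite[Theorem 5.7]{CCHW}; see also \cite{CCHWei}. The statements of Lemmas~\ref{lem:sing} and \ref{lem:cut} appear in \cite{CCSW}.

\begin{table}[h]
\caption{Notation}
\begin{tabular}{ll}
\toprule
$\SCL(M)$ & semiconcave functions with linear modulus\\
$D^\pm\phi(x)$ & superdifferential and subdifferential of $\phi$ at $x$\\
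$\Sing(\phi)$ & points where $\phi$ is not differentiable\\
$\Phi_H^t$, $\pi$ & Hamiltonian flow and projection $T^*M\to M$\\
$\mathscr P(M)$, $\mathscr P_c(M)$ & Borel probability measures, and those with compact support\\
$\Gamma(\mu,\nu)$, $\Gamma_2(\mu,\nu)$ & transport plans, and those optimal for $W_2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Semiconcave functions}

Functions and curves on $\T^m$ are identified with their lifts to $\R^m$. We call $\phi:\R^m\to\R$ a \emph{$(K,\kappa)$-function} if it is $K$-Lipschitz and $\phi-\kappa|\cdot|^2$ is concave. Every element of $\SCL(\T^m)$ is of this type, and convolution with a probability density of compact support preserves both constants.

We recall the following facts from \cite[Chapter 3]{CS}. The set $D^+\phi(x)$ is nonempty, compact, convex and contained in $\{|p|\leqslant K\}$. It consists of those $p$ for which
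\begin{equation}\label{eq:sc}
\phi(y)\leqslant\phi(x)+\langle p,y-x\rangle+\kappa|y-x|^2\qquad\text{for all }y\in\R^m.
\end{equation}
The one-sided derivative of $\phi$ at $x$ in a direction $e$ is $\min_{p\in D^+\phi(x)}\langle p,e\rangle$. The function $\phi$ is differentiable at $x$ if and only if $D^+\phi(x)$ is a singleton, if and only if $D^-\phi(x)\neq\varnothing$. Finally, $D\phi$ is continuous on its domain. On a manifold these facts hold in charts.

\subsection{Weak KAM solutions and cut time}

The Lagrangian $L$ is of class $C^2$, satisfies $L_{vv}>0$, and obeys $\theta_0(|v|)-c_0\leqslant L(x,v)\leqslant\theta_1(|v|)+c_1$ with superlinear functions $\theta_0,\theta_1$. Its Legendre transform $H$ is then of class $C^2$, with $H_{pp}>0$ and a complete flow. Adding a constant to $L$, we assume $c[0]=0$. This changes none of the objects in Theorem~\ref{thm:main} except $C^t$, which is shifted by a constant.

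Recall that $A_t(x,y)$ is the infimum of $\int_0^tL(\xi,\dot\xi)\,ds$ over the absolutely continuous curves from $x$ to $y$. We write $p_\xi:=L_v(\xi,\dot\xi)$.

\begin{Pro}[{\cite{Fathi}, \cite[Appendix B]{FF}}]\label{pro:A}
For $t>0$, the function $A_t$ is locally semiconcave with linear modulus on $M\times M$, and the infimum defining it is attained. If $\xi$ is a minimizer for $A_t(x,y)$, then $(\xi,p_\xi)$ is an orbit of $\Phi_H$ and $(-p_\xi(0),p_\xi(t))\in D^+A_t(x,y)$.
\end{Pro}

A \emph{weak KAM solution} is a Lipschitz semiconcave function $u$ such that
\begin{equation}\label{eq:wkam}
u(y)=\min_{x\in M}\{u(x)+A_t(x,y)\},\qquad y\in M,\ t>0.
\end{equation}
For such functions, \eqref{eq:wkam} is equivalent to \eqref{eq:HJ} in the viscosity sense \cite{Fathi,FM}. In particular,
\begin{equation}\label{eq:dom}
u(y)-u(x)\leqslant A_t(x,y).
\end{equation}
A curve $\eta$ is \emph{calibrated} if $u(\eta(b))-u(\eta(a))=\int_a^bL(\eta,\dot\eta)\,ds$ whenever $a<b$. Concatenations of calibrated curves are calibrated. By \eqref{eq:dom}, calibrated curves are minimizers. By \eqref{eq:wkam}, every point is the endpoint of a calibrated curve defined on $(-\infty,0]$.

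The \emph{cut time} $\tau_u(x)$ is the supremum of the $t\geqslant0$ for which some calibrated curve on $[0,t]$ starts at $x$, and $\Cut(u):=\{\tau_u=0\}$. We also set
\[
T_t^+u(x):=\sup_{y\in M}\{u(y)-A_t(x,y)\}\leqslant u(x),
\]
and let $Y_t(x)$ be the set of points $y$ where this supremum is attained. The next lemma is standard. Its proof is in the appendix.

\begin{Lem}\label{lem:basic}
There is $\lambda>0$ with the following properties for all $t>0$.
\begin{enumerate}
\item $Y_t(x)$ is a nonempty subset of $\overline B(x,\lambda t)$, the graph of $Y_t$ is closed, and $T_t^+u$ is continuous.
\item If $\tau_u(x)>0$, then $u$ is differentiable at $x$, and $\eta_x(s):=\pi\circ\Phi_H^s(x,Du(x))$ is calibrated and $\lambda$-Lipschitz on $\{s\in\R:s\leqslant\tau_u(x)\}$. In particular, $\Sing(u)\subset\Cut(u)$.
\item $\tau_u(x)\geqslant t$ if and only if $T_t^+u(x)=u(x)$. In particular, $\{\tau_u\geqslant t\}$ is closed.
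\end{enumerate}
\end{Lem}

\subsection{Measurable selection and optimal transport}

We use the following case of the Kuratowski--Ryll-Nardzewski theorem.

\begin{Pro}[{\cite[Section 18.3]{AB}}]\label{pro:sel}
A set-valued map between compact metric spaces, with nonempty values and closed graph, has a Borel selection.
\end{Pro}

Since $A_t$ is continuous and bounded below, the infimum defining $C^t(\mu,\nu)$ is attained \cite[Theorem 4.1]{Villani}. In Theorem~\ref{thm:main}(1), measures with $C^t(\mu,\nu)=+\infty$ are discarded. The others have a finite first moment by superlinearity, so $u(\nu)$ is finite for them. If $\sigma$ is an optimal plan for such a measure, then
\begin{equation}\label{eq:upper}
u(\nu)-C^t(\mu,\nu)=\int\big(u(y)-A_t(x,y)\big)\,d\sigma\leqslant\int T_t^+u\,d\mu,
\end{equation}
with equality if and only if $y\in Y_t(x)$ for $\sigma$-a.e. $(x,y)$.

The superposition principle below serves only to pass from one solution of \eqref{eq:CE} to all of them. We write $\mathrm{ev}_t(\gamma):=\gamma(t)$.

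\begin{Pro}[{\cite[Theorem 8.2.1]{AGS}}]\label{pro:super}
Let $b$ be a bounded Borel vector field on $\R^d$, and let $\mu:[0,T]\to\mathscr P(\R^d)$ be a narrowly continuous distributional solution of $\partial_t\mu+\operatorname{div}(b\mu)=0$. Then $\mu(t)=(\mathrm{ev}_t)_\#\mathbf P$ for all $t$, where $\mathbf P$ is a probability measure concentrated on absolutely continuous curves with $\dot\gamma=b(\gamma)$ a.e.
\end{Pro}

The same holds on $\T^m$. Indeed, embed $\T^m$ smoothly in $\R^{2m}$ and extend the field by zero. Then $\mathbf P$-almost every curve lies in the torus at all rational times, and hence at all times.

\section{Singular points and cut points of potential energy functionals}\label{sec:functionals}

\subsection{Singular points}

\begin{defn}[\cite{BF,CCSW}]
Let $U:\mathscr P_c(\R^m)\to\R$. A field $\beta\in L^2(\nu;\R^m)$ belongs to $\partial^-U(\nu)$ if, for every $R>0$ and all $\nu'$ supported in the $R$-neighborhood of $\supp\nu$,
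\begin{equation}\label{eq:subdiff}
U(\nu')-U(\nu)\geqslant\inf_{\sigma\in\Gamma_2(\nu,\nu')}\int\langle\beta(x),y-x\rangle\,d\sigma+o_R(W_2(\nu,\nu')).
\end{equation}
Put $\partial^+U:=-\partial^-(-U)$. The \emph{singular set} $\mathscr S(U)$ consists of the measures at which $\partial^+U$ or $\partial^-U$ is empty. On a closed manifold, $y-x$ is read as the initial velocity of a minimizing geodesic $[0,1]\to M$ from $x$ to $y$.
\end{defn}

\begin{Lem}\label{lem:sing}
Let $\phi$ be Lipschitz and semiconcave on $M$, and let $\nu\in\mathscr P_c(M)$. If $\nu(\Sing(\phi))>0$, then $\nu\in\mathscr S(\phi(\cdot))$.
\end{Lem}

\begin{proof}
We take $M=\R^m$; the appendix gives the change needed on a closed manifold. Suppose $\beta\in\partial^-\phi(\nu)$. Let $e$ be a unit vector, and let $\nu_r$ be the translate of $\nu$ by $re$. Every plan from $\nu$ to $\nu_r$ has mean displacement $re$. By Jensen's inequality, the translation is therefore the only optimal plan, and $W_2(\nu,\nu_r)=|r|$. When we add \eqref{eq:subdiff} for $\nu_r$ and $\nu_{-r}$, the terms containing $\beta$ cancel:
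\[
\int\big(\phi(x+re)+\phi(x-re)-2\phi(x)\big)\,d\nu\geqslant o(r).
\]
Divide by $r$ and let $r\downarrow0$. Dominated convergence gives
\[
\int\Big(\min_{p\in D^+\phi(x)}\langle p,e\rangle-\max_{p\in D^+\phi(x)}\langle p,e\rangle\Big)\,d\nu\geqslant0,
\]
so the nonpositive integrand vanishes $\nu$-a.e. Letting $e$ run over a basis, we find that $D^+\phi(x)$ is a singleton for $\nu$-a.e. $x$. Thus $\nu(\Sing(\phi))=0$.
\end{proof}

\subsection{Cut points}

\begin{defn}[\cite{CCSW}]
An absolutely continuous curve $(\mu_s)$ in $\mathscr P_c(M)$ is \emph{calibrated} if $u(\mu_b)-u(\mu_a)=C^{b-a}(\mu_a,\mu_b)$ whenever $a<b$. A measure $\mu$ belongs to the \emph{cut locus} $\mathscr C(u(\cdot))$ if no calibrated curve ending at $\mu$ has a calibrated forward extension.
\end{defn}

\begin{Lem}\label{lem:cut}
A measure $\mu\in\mathscr P_c(M)$ belongs to $\mathscr C(u(\cdot))$ if and only if $\mu(\{\tau_u<t\})>0$ for every $t>0$.
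\end{Lem}

\begin{proof}
If $\mu\notin\mathscr C(u(\cdot))$, then $u(\mu)=u(\nu)-C^t(\mu,\nu)$ for some $t>0$ and some $\nu$. By \eqref{eq:upper}, $\int(u-T_t^+u)\,d\mu\leqslant0$. The integrand is nonnegative, so Lemma~\ref{lem:basic}(3) gives $\tau_u\geqslant t$ $\mu$-a.e.

Conversely, suppose that $\tau_u\geqslant t>0$ $\mu$-a.e. For $s\leqslant t$, let $\mu_s$ be the image of $\mu$ under $x\mapsto\eta_x(s)$. By Lemma~\ref{lem:basic}(2), this is a Lipschitz curve in $\mathscr P_c(M)$ that passes through $\mu$ at $s=0$. For $a<b\leqslant t$,
\[
u(\mu_b)-u(\mu_a)=\int A_{b-a}(\eta_x(a),\eta_x(b))\,d\mu\geqslant C^{b-a}(\mu_a,\mu_b),
\]
and \eqref{eq:dom} gives the reverse inequality. So the curve is calibrated, and $\mu\notin\mathscr C(u(\cdot))$.
\end{proof}

\section{Propagation of singularities}

\subsection{Propagation through maximizers}

\begin{Lem}\label{lem:max}
If $\tau_u(x)<t$, then $Y_t(x)\subset\Sing(u)$. Consequently, $\Cut(u)\subset\overline{\Sing(u)}$.
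\end{Lem}

\begin{proof}
Suppose $u$ is differentiable at some $y\in Y_t(x)$. Let $\xi$ be a minimizer for $A_t(x,y)$, and let $\eta$ be a calibrated curve on $[0,t]$ ending at $y$. Both $u-A_t(x,\cdot)$ and $u-A_t(\eta(0),\cdot)$ are maximal at $y$, the latter by \eqref{eq:dom}. By Proposition~\ref{pro:A}, $p_\xi(t)$ and $p_\eta(t)$ both belong to $D^+u(y)=\{Du(y)\}$. The two orbits therefore coincide, so $\xi$ is calibrated and $\tau_u(x)\geqslant t$.

For the second assertion, let $t\downarrow0$ and use $\varnothing\neq Y_t(x)\subset\overline B(x,\lambda t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:basic}(1) and Proposition~\ref{pro:sel}, $Y_t$ has a Borel selection $g$ on $\supp\mu$. The plan $(\mathrm{id},g)_\#\mu$ shows that $g_\#\mu$ attains the upper bound in \eqref{eq:upper}. Hence maximizers exist, and an optimal plan $\sigma$ from $\mu$ to any maximizer $\nu$ is concentrated on the graph of $Y_t$. It follows that $\nu$ has compact support. By Lemma~\ref{lem:max},
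\[
\nu(\Sing(u))=\sigma(\{y\in\Sing(u)\})\geqslant\sigma(\{\tau_u(x)<t\})=\mu(\{\tau_u<t\}).
\]
If $\mu\in\mathscr C(u(\cdot))$, the right side is positive by Lemma~\ref{lem:cut}. Then $\nu\in\mathscr S(u(\cdot))$ by Lemma~\ref{lem:sing}.
\end{proof}

\begin{Rem}
For small $t$, the set $Y_t(x)$ is a singleton for every $x\in\supp\mu$ \cite{CC17}. The only maximizer is then $g_\#\mu$, which is the measure denoted by $\nu_{u,\mu}(t)$ in \cite{CCSW}. The proof above does not need this uniqueness.
\end{Rem}

\subsection{Construction of characteristics}

From now on $M=\T^m$ and $\phi$ is a periodic $(K,\kappa)$-function. A \emph{characteristic of $\phi$} is an absolutely continuous curve $\gamma:[0,T]\to\T^m$ such that
\[
\dot\gamma(s)\in H_p\big(\gamma(s),D^+\phi(\gamma(s))\big)\qquad\text{for a.e. }s.
\]
No convex hull is taken on the right. Every characteristic is $\Lambda$-Lipschitz, where $\Lambda:=\max\{|H_p(x,p)|:x\in\T^m,\ |p|\leqslant K\}$.

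\begin{Lem}\label{lem:key}
Let $\phi_n$ be periodic $(K,\kappa)$-functions converging uniformly to $\phi$, and let $\gamma_n$ be characteristics of $\phi_n$ converging uniformly to $\gamma$. Then
\[
\dot\gamma^+(t)=V(\gamma(t))\qquad\text{for every }t\in[0,T).
\]
In particular, the Lipschitz curve $\gamma$ is a characteristic of $\phi$.
\end{Lem}

\begin{proof}
Fix $t\in[0,T)$, $q\in\R^m$ and $\varepsilon>0$, and write $x=\gamma(t)$ and $\ps=\ps(x)$.

For a.e. $s$, both $\gamma_n$ and $\phi_n\circ\gamma_n$ are differentiable at $s$, and $\dot\gamma_n(s)=H_p(\gamma_n(s),p)$ for some $p\in D^+\phi_n(\gamma_n(s))$. By \eqref{eq:sc}, the function
\[
r\mapsto\phi_n(\gamma_n(r))-\langle p,\gamma_n(r)\rangle-\kappa|\gamma_n(r)-\gamma_n(s)|^2
\]
is maximal at $r=s$, so $(\phi_n\circ\gamma_n)'(s)=\langle p,\dot\gamma_n(s)\rangle$. The convexity of $H$ in $p$ now gives
\begin{equation}\label{eq:convex}
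\frac{d}{ds}\big[\phi_n(\gamma_n)-\langle q,\gamma_n\rangle\big]=\langle p-q,H_p(\gamma_n,p)\rangle\geqslant H(\gamma_n,p)-H(\gamma_n,q).
\end{equation}

There is $\delta>0$ such that, for all large $n$ and all $s\in[t,t+\delta]$, the right side of \eqref{eq:convex} is at least $H(x,\ps)-H(x,q)-\varepsilon$. Otherwise this bound would fail along sequences $n_k\to\infty$, $s_k\to t$ and $p_k\in D^+\phi_{n_k}(\gamma_{n_k}(s_k))$. A cluster point $\bar p$ of $(p_k)$ would lie in $D^+\phi(x)$, because \eqref{eq:sc} passes to the limit. It would also satisfy $H(x,\bar p)\leqslant H(x,\ps)-\varepsilon$, contrary to the definition of $\ps$.

Integrate \eqref{eq:convex} over $[t,t+h]$ with $0<h\leqslant\delta$, and let $n\to\infty$. With $w_h:=(\gamma(t+h)-x)/h$, which satisfies $|w_h|\leqslant\Lambda$, we obtain
\[
H(x,\ps)-H(x,q)-\varepsilon\leqslant\frac{\phi(\gamma(t+h))-\phi(x)}{h}-\langle q,w_h\rangle\leqslant\langle\ps-q,w_h\rangle+\kappa\Lambda^2h,
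\]
where the second inequality is \eqref{eq:sc}. Since $q$ and $\varepsilon$ are arbitrary, every cluster point $w$ of $w_h$ as $h\downarrow0$ satisfies
\[
H(x,q)\geqslant H(x,\ps)+\langle q-\ps,w\rangle\qquad\text{for all }q\in\R^m.
\]
This forces $w=H_p(x,\ps)$. As $w_h$ is bounded, it converges to $V(x)$.
\end{proof}

\begin{Cor}\label{cor:char}
Let $\Sigma$ be the set of characteristics of $\phi$, with the uniform distance.
\begin{enumerate}
\item $\Sigma$ is compact, and every $\gamma\in\Sigma$ satisfies $\dot\gamma^+=V(\gamma)$ everywhere on $[0,T)$.
\item There is a Borel map $\T^m\ni x\mapsto\gamma_x\in\Sigma$ with $\gamma_x(0)=x$, and $V$ is Borel.
\end{enumerate}
\end{Cor}

\begin{proof}
Assertion (1) follows from the Arzel\`a-Ascoli theorem and Lemma~\ref{lem:key} with $\phi_n=\phi$. For (2), let $\phi_n$ be mollifications of $\phi$, and solve $\dot\gamma_n=H_p(\gamma_n,D\phi_n(\gamma_n))$ with $\gamma_n(0)=x$. A subsequence converges uniformly, and its limit belongs to $\Sigma$ by Lemma~\ref{lem:key}. Hence Proposition~\ref{pro:sel} applies to $x\mapsto\{\gamma\in\Sigma:\gamma(0)=x\}$. Finally, $V(x)=\lim_{k\to\infty}k\,(\gamma_x(1/k)-x)$ is a pointwise limit of Borel functions.
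\end{proof}

\subsection{Cut points along characteristics}

In this subsection $\phi=u$ is a weak KAM solution on $\T^m$.

\begin{Lem}\label{lem:gronwall}
For each $\delta>0$ there is $C>0$ with the following property. If $\eta$ is calibrated on $[0,t+\delta]$ and $\gamma$ is a characteristic of $u$ on $[0,t]$, then any lifts of these curves satisfy
\begin{equation}\label{eq:gronwall}
e^{-Ct}|\gamma(0)-\eta(0)|\leqslant|\gamma(t)-\eta(t)|\leqslant e^{Ct}|\gamma(0)-\eta(0)|.
\end{equation}
\end{Lem}

\begin{proof}
Let $\kappa'\geqslant\kappa$ be a semiconcavity constant of $A_\delta$ on the compact manifold $\T^m\times\T^m$. Fix $s\in[0,t]$, and write $x=\eta(s)$, $y=\eta(s+\delta)$ and $p=p_\eta(s)$. By \eqref{eq:dom}, the function $u(y)-A_\delta(\cdot,y)$ touches $u$ from below at $x$. Proposition~\ref{pro:A} and \eqref{eq:sc} then show that $p=Du(x)$ and that
\[
R(w):=u(w)-u(x)-\langle p,w-x\rangle\quad\text{satisfies}\quad|R(w)|\leqslant\kappa'|w-x|^2,\qquad w\in\R^m.
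\]
Let $z\in\R^m$, $q\in D^+u(z)$ and $\rho=|z-x|$. For any unit vector $e$, inequality \eqref{eq:sc} at $z$ gives
\[
\rho\,\langle q-p,e\rangle\leqslant R(z)-R(z-\rho e)+\kappa\rho^2\leqslant6\kappa'\rho^2 .
\]
Since $q=p$ when $\rho=0$, we have in all cases
\begin{equation}\label{eq:onepoint}
|q-p|\leqslant6\kappa'|z-x|.
\end{equation}
Now $\dot\eta(s)=H_p(x,p)$, and $H_p$ is Lipschitz on $\T^m\times\{|p|\leqslant K\}$. Taking $z=\gamma(s)$, we get $|\dot\gamma-\dot\eta|\leqslant C|\gamma-\eta|$ a.e. on $[0,t]$. Gronwall's inequality in both directions of time yields \eqref{eq:gronwall}.
\end{proof}

\begin{Pro}\label{pro:inv}
Let $\gamma$ be a characteristic of $u$, and let $0\leqslant s<t\leqslant T$. Then $\tau_u(\gamma(t))\leqslant\tau_u(\gamma(s))$, and $\gamma(s)\in\overline{\Sing(u)}$ implies $\gamma(t)\in\overline{\Sing(u)}$.
\end{Pro}

\begin{proof}
We may assume $s=0$. Put $y=\gamma(t)$. If $\tau_u(y)=0$, both assertions hold, since $\Cut(u)\subset\overline{\Sing(u)}$. Otherwise take $0<\delta<\tau_u(y)$. The curve $\eta:=\eta_y(\cdot-t)$ is calibrated on $[0,t+\delta]$, and we lift it so that $\eta(t)=\gamma(t)$.

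The left inequality in \eqref{eq:gronwall} gives $\gamma(0)=\eta(0)$. Hence $\tau_u(\gamma(0))\geqslant t+\delta$, and letting $\delta\uparrow\tau_u(y)$ proves the first assertion for all characteristics.

Now let $x_n\in\Sing(u)$ converge to $\gamma(0)=\eta(0)$. Since $\tau_u(x_n)=0$, the first assertion gives $\gamma_{x_n}(t)\in\Cut(u)\subset\overline{\Sing(u)}$. The right inequality in \eqref{eq:gronwall} gives $\gamma_{x_n}(t)\to\eta(t)=y$. Thus $y\in\overline{\Sing(u)}$.
\end{proof}

\subsection{The continuity equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $\mathbf P$ be any Borel probability measure on $\Sigma$, and put $\mu(t):=(\mathrm{ev}_t)_\#\mathbf P$. The plan $(\mathrm{ev}_s,\mathrm{ev}_t)_\#\mathbf P$ shows that $W_p(\mu(s),\mu(t))\leqslant\Lambda|t-s|$. For $f\in C^\infty(\T^m)$, the function
\[
f(\mu(t))=\int_\Sigma f(\gamma(t))\,d\mathbf P(\gamma)
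\]
is Lipschitz. By Corollary~\ref{cor:char}(1) and dominated convergence, at every $t\in[0,T)$ it has the right derivative
\[
\int_\Sigma\langle Df(\gamma(t)),V(\gamma(t))\rangle\,d\mathbf P(\gamma)=\int_{\T^m}\langle Df,V\rangle\,d\mu(t).
\]
This is \eqref{eq:right}. Integrating in time gives \eqref{eq:weak}, with initial measure $(\mathrm{ev}_0)_\#\mathbf P$.

Suppose now that $\phi=u$ is a weak KAM solution. By Proposition~\ref{pro:inv}, for every $\varepsilon>0$ the sets
\[
\{\gamma\in\Sigma:\gamma(t)\in\overline{\Sing(u)}\}\qquad\text{and}\qquad\{\gamma\in\Sigma:\tau_u(\gamma(t))<\varepsilon\}
\]
increase with $t$. Hence $[\mu(t)](\overline{\Sing(u)})$ and $[\mu(t)](\{\tau_u<\varepsilon\})$ are nondecreasing. By Lemma~\ref{lem:cut}, the second fact shows that $\mu(0)\in\mathscr C(u(\cdot))$ implies $\mu(t)\in\mathscr C(u(\cdot))$.

Taking for $\mathbf P$ the image of $\mu_0$ under $x\mapsto\gamma_x$, we obtain a solution of \eqref{eq:CE} with all the stated properties. Finally, an absolutely continuous curve with $\dot\gamma=V(\gamma)$ a.e. belongs to $\Sigma$. So, by Proposition~\ref{pro:super}, every solution of \eqref{eq:CE} has the form $(\mathrm{ev}_t)_\#\mathbf P$ considered above.
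\end{proof}

\appendix

\section{Proofs of two auxiliary statements}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) Let $K$ be a Lipschitz constant of $u$. Choose $a>0$ such that $L(x,v)\geqslant(K+1)|v|-a$ and $L(x,0)\leqslant a$ for all $x$ and $v$. Then
\[
\big[u(y)-A_t(x,y)\big]-\big[u(x)-A_t(x,x)\big]\leqslant2at-d(x,y).
\]
With $\lambda=2a$, only points of $\overline B(x,\lambda t)$ compete in the supremum. The assertions follow from the continuity of $u$ and $A_t$.

(2) Let $\eta$ be calibrated on $[0,t]$, with $t>0$ and $\eta(0)=x$. By \eqref{eq:dom}, the function $u(\eta(t))-A_t(\cdot,\eta(t))$ touches $u$ from below at $x$. Proposition~\ref{pro:A} gives $p_\eta(0)\in D^-u(x)$, so $u$ is differentiable at $x$ and $Du(x)=p_\eta(0)$. Prolong $\eta$ backward by a calibrated curve ending at $x$. The result is calibrated, hence the projection of an orbit, hence equal to $\eta_x$ on $(-\infty,t]$. Now let $t$ approach $\tau_u(x)$; a finite endpoint is included by continuity. The Lipschitz bound follows from (1), because \eqref{eq:dom} gives $\eta_x(s')\in Y_{s'-s}(\eta_x(s))$ for $s<s'\leqslant\tau_u(x)$.

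(3) By (1), $T_t^+u(x)=u(x)$ if and only if $u(y)-u(x)=A_t(x,y)$ for some $y$. By Proposition~\ref{pro:A} and \eqref{eq:dom}, this holds if and only if a calibrated curve on $[0,t]$ starts at $x$. By (2), that is equivalent to $\tau_u(x)\geqslant t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sing} on a closed manifold]
For $f\in C^\infty(M)$, replace the translation by $F_r(x):=\exp_x(r\nabla f(x))$. Functions of sufficiently small $C^2$ norm are $d^2/2$-convex \cite[Theorem 13.5]{Villani}, so this is true of $rf$ for small $|r|$. As $rf$ is differentiable everywhere, its $d^2/2$-subdifferential is the graph of $F_r$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, $(\mathrm{id},F_r)_\#\nu$ is the only optimal plan from $\nu$ to $(F_r)_\#\nu$, and the distance between these measures is $O(|r|)$.

Adding \eqref{eq:subdiff} for $r$ and $-r$ as before, we find that $p\mapsto\langle p,\nabla f(x)\rangle$ is constant on $D^+\phi(x)$ for $\nu$-a.e. $x$. Apply this to finitely many functions $f$ whose gradients span every tangent space.
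\end{proof}

\end{document}
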